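\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title[A footnote on sextics with nine nodes]{A footnote on sextics with nine nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of an identity of Chiantini and Ottaviani on ternary sextics which are sums of nine sixth powers.

Nine general points $p_1,\dots,p_9$ of the plane are singular on just one sextic, the cubic through them counted twice. This was known to Cayley \cite{Cayley}, and it is the exceptional case in the footnotes of Arbarello and Cornalba to a paper of B.~Segre \cite{AC}. The position in which the points become the nodes of an irreducible sextic was studied by Halphen \cite{Halphen}, and amounts to a $2$-torsion condition on the cubic. An equation $N(p_1,\dots,p_9)=0$ for it, of degree $9$ in each point, can be extracted from the Terracini matrix. On the other hand, every sextic $f$ has a Young flattening $A_f$, a symmetric $27\times 27$ matrix introduced by Landsberg and Ottaviani \cite{LO}. Theorem 4.4 of \cite{CO} connects the two objects:
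\begin{equation}\label{main}
\det A_f=\lambda\, N(p_1,\dots,p_9)^2\qquad\text{for } f=p_1^6+\dots+p_9^6,
\end{equation}
where $\lambda$ is a nonzero constant. This is how $\det A_f$ detects the ramification of the ninth secant map of $v_6(\Pj^2)$.

The proof in \cite{CO}, the only one we are aware of, rests on the irreducibility of $N$, for which it refers to an invariant-theoretic argument in \cite{OS}. It also uses results of \cite{LO} on the kernel of a flattening, the codimension of the locus of sextics spanned by complete intersections, and a machine computation showing that $\det A_f$ is not identically zero on sums of nine powers. We need none of these. Our tools are the Euler sequence, B\'ezout's theorem and the group law of one smooth cubic.

The argument runs as follows. The matrix $A_f$ is a Gram matrix, so its determinant is, up to a constant, the square of a polynomial $D$ of degree $9$ in each point. If $D$ vanishes at nine distinct points of a smooth cubic, then the points define a class of order exactly $2$, and $N$ vanishes too. Moving one point along the cubic, we deduce that a factor of $D$ which involves that point has degree at least $6$ in it. There is then no room for a repeated factor, and $D$ divides $N$. The irreducibility of $N$ comes out as a consequence.

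Several ingredients are borrowed. Squaring a section of $\sym^2T_{\Pj^2}$ to get a singular sextic is the idea of \cite{CO}, based on \cite[\S 5.4]{LO}. The factorization of a flattening through the evaluation at the points underlies \cite{LO}. The polynomial $D$ is the equation of an interpolation divisor, of the kind studied by Huizenga \cite{Hui}, and specializing to points with independent classes on a cubic is a standard device. What we add is the control of the singular sextic in Proposition \ref{key}, and the bound on the factors of $D$ that results from it.

Section 2 contains the definitions and Section 3 the argument on the cubic. In Section 4 we prove \eqref{main}, with arbitrary coefficients. We end by recovering, with another Gram matrix, the uniqueness result of \cite{CO} for decompositions which are complete intersections.

\section{Preliminaries}

\subsection{Notation}
Let $V=\C^3$, and let $\Pj^2$ be the space of lines in $V$. A nonzero vector and the point it defines are denoted by the same letter, as are a plane curve and its equation. We write $p=(p_1,\dots,p_9)$. A form $f\in\sym^6V$ acts linearly on $H^0(\Oc(6))=\sym^6V^\vee$, by the rule $\langle v^6,G\rangle=G(v)$.

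On a smooth plane cubic $\Gamma$, we call $h\in\Pic(\Gamma)$ the class of a line section. To nine distinct points $p_1,\dots,p_9$ of $\Gamma$ we attach the class
$$\eta(p)=p_1+\dots+p_9-3h\in\Pic^0(\Gamma).$$
B\'ezout's theorem gives two facts.
\begin{itemize}
\item[a)] If a cubic other than $\Gamma$ contains the nine points, then $\eta(p)=0$.
\item[b)] If a sextic not containing $\Gamma$ is singular at the nine points, then it cuts on $\Gamma$ the divisor $2(p_1+\dots+p_9)$, so that $2\eta(p)=0$.
\end{itemize}

\subsection{The Terracini matrix}
The Terracini matrix of $p$ is the $27\times28$ matrix of the first partial derivatives of the monomials of degree $6$, evaluated at $p_1,\dots,p_9$. Its kernel is the space of sextics singular at the nine points. Add as a last row the monomials evaluated at a tenth point $x$, and call $R(p;x)$ the determinant. Call $C(p;x)$ the $10\times10$ determinant of the cubic monomials evaluated at $p_1,\dots,p_9,x$. As a form in $x$, it is an equation of the cubic through the nine points when this cubic is unique, and it is zero otherwise.

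The polynomial $N$ of \cite{CO} is defined by the following factorization. We include a proof for completeness.

\begin{lemma}\label{N}
One has $R(p;x)=N(p)\,C(p;x)^2$, where $N$ is a nonzero skew-symmetric polynomial, homogeneous of degree $9$ in each $p_i$.
\end{lemma}
\begin{proof}
Take nine distinct points on a smooth cubic $\Gamma$ with $2\eta(p)\neq0$. A sextic singular at them contains $\Gamma$ by b). The residual cubic passes through the points, so it is $\Gamma$ by a). Hence for this $p$, and therefore for general $p$, the kernel of the Terracini matrix is spanned by $C(p;x)^2$. By Cramer's rule it is also spanned by $R(p;x)$. Thus $N=R/C^2$ is a nonzero rational function of $p$ alone.

An irreducible factor of the denominator of $N$ would divide $C$ and would involve some point, say $p_9$. For general $p_1,\dots,p_8$, the form $C(p;\cdot)$ would then be zero along a curve of points $p_9$. But it is zero only at the finitely many base points of the pencil of cubics through $p_1,\dots,p_8$. So $N$ is a polynomial, of degree $15-6=9$ in each point. Exchanging two points changes the sign of $R$ and preserves $C^2$.
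\end{proof}

\subsection{The Young flattening}
Let $T$ be the tangent bundle of $\Pj^2$ and put $E=\sym^2T$. The Euler sequence $0\to\Oc\to V\otimes\Oc(1)\to T\to0$ gives $\wedge^2T=\Oc(3)$ and
$$0\to V\otimes\Oc(1)\to\sym^2V\otimes\Oc(2)\to E\to0.$$
Therefore
$$\det E=\Oc(9),\qquad h^0(E)=36-9=27,\qquad H^0(E(-3))=0.$$
The wedge product of $T$ induces a symmetric bilinear form $b:E\otimes E\to\Oc(6)$, with $b(u^2,w^2)=(u\wedge w)^2$. If $u,w$ is a local frame of $T$, then
\begin{equation}\label{disc}
b(s,s)=-\tfrac12(\beta^2-4\alpha\gamma)(u\wedge w)^2\qquad\text{for } s=\alpha u^2+\beta uw+\gamma w^2.
\end{equation}
The flattening $A_f$ of \cite[\S 4]{CO} is the contraction $H^0(E)\to H^0(E^\vee(6))^\vee$ with $f$, where $E^\vee(6)$ is identified with $E$ through $b$. In other words, it is the bilinear form
$$A_f(s,t)=\langle f,b(s,t)\rangle,\qquad s,t\in H^0(E).$$
We fix a basis of $H^0(E)$ and regard $A_f$ as a matrix. Other bases or normalizations multiply $\det A_f$ by a nonzero constant.

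Let $D(p)$ be the determinant of the evaluation map
$$J:H^0(E)\to E_{p_1}\oplus\dots\oplus E_{p_9},$$
whose source and target both have dimension $27$. It is a section of the line bundle $(\det E)^{\boxtimes 9}=\Oc(9,\dots,9)$ on $(\Pj^2)^9$, that is, a polynomial homogeneous of degree $9$ in each $p_i$. It is skew-symmetric, because $E$ has odd rank.

\begin{lemma}\label{gram}
If $f=\sum_{i=1}^9a_ip_i^6$, then $\det A_f=2^{-9}(a_1\cdots a_9)^3D(p)^2$.
\end{lemma}
\begin{proof}
We may assume that each $p_i$ is nonzero. The vector $p_i$ identifies the fiber of $\Oc(k)$ at $p_i$ with $\C$. Choose a basis $u,w$ of $T_{p_i}$ with $u\wedge w=1$. The basis $u^2,uw,w^2$ of $E_{p_i}$ then has determinant $1$, and by \eqref{disc} the matrix $B$ of $b$ in this basis has determinant $1/2$. The equality $A_f(s,t)=\sum a_i\,b(s(p_i),t(p_i))$ reads
$$A_f=J^{\,t}\operatorname{diag}(a_1B,\dots,a_9B)\,J,$$
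and we take determinants.
\end{proof}

\section{Nine points on a cubic}

Throughout this section $\Gamma$ is a smooth plane cubic. We start with the well known stability of $T|_\Gamma$.

\begin{lemma}\label{stable}
Every line subbundle $M\subset T|_\Gamma$ has degree at most $4$.
\end{lemma}
\begin{proof}
The line bundle $Q=(T|_\Gamma/M)(-1)$ has degree $6-\deg M$. By the Euler sequence there is a surjection $V\otimes\Oc_\Gamma\to Q$ which kills $\Oc_\Gamma(-1)$. If $Q$ were trivial, this would be a nonzero linear form vanishing on $\Gamma$. So $Q$ is nontrivial and globally generated on a curve of genus $1$, whence $\deg Q\geq2$.
\end{proof}

\begin{proposition}\label{key}
Let $p_1,\dots,p_9$ be distinct points of $\Gamma$ with $D(p)=0$. Then $\eta(p)$ has order exactly $2$, the curve $\Gamma$ is the only cubic through the points, and $N(p)=0$.
\end{proposition}
\begin{proof}
There is a nonzero $s\in H^0(E)$ vanishing at the nine points, and $s|_\Gamma\neq0$ because $H^0(E(-3))=0$. The sextic form $G=b(s,s)$ vanishes to order at least $2$ at each $p_i$. We claim that
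\begin{center}
\emph{$G|_\Gamma$ is not the square of a section (zero or not) of $\Oc_\Gamma(3)$.}
\end{center}
Otherwise, by \eqref{disc}, the discriminant of the binary quadratic form $s|_\Gamma$ is a square in the function field of $\Gamma$. Then $s|_\Gamma$ is the product of two nonzero rational sections of $T|_\Gamma$. Let $M,M'$ be the line subbundles that they span, possibly equal. A product of two nonzero vectors is nonzero, so multiplication makes $M\otimes M'$ a subbundle of $E|_\Gamma$. Now $s|_\Gamma$ is a nonzero section of $M\otimes M'$ with nine zeros, while $\deg(M\otimes M')\leq8$ by Lemma \ref{stable}. This proves the claim.

In particular $G|_\Gamma\neq0$. By b), its divisor is $2(p_1+\dots+p_9)$ and $2\eta(p)=0$. If $\eta(p)$ were zero, $G|_\Gamma$ would be the square of a section of $\Oc_\Gamma(3)$ with divisor $p_1+\dots+p_9$. So $\eta(p)$ has order $2$. By a) the cubic is unique, that is, $C(p;\cdot)\neq0$. Finally, $G$ and $\Gamma^2$ are independent elements of the kernel of the Terracini matrix. Hence $R(p;\cdot)=0$, and $N(p)=0$.
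\end{proof}

\begin{remark}
The appearance of $2$-torsion agrees with Atiyah's classification of bundles on an elliptic curve \cite{Atiyah}, by which $E|_\Gamma$ is the sum of the twists of $\Oc_\Gamma(3)$ by the three classes of order $2$. We do not use this splitting.
\end{remark}

\section{The determinant of the flattening}

\begin{theorem}\label{thm}
The polynomial $D$ is a nonzero constant multiple of $N$. Consequently there is $\lambda\in\C^*$ such that, for all $p_1,\dots,p_9\in V$ and $a_1,\dots,a_9\in\C$, the sextic $f=\sum_{i=1}^9a_ip_i^6$ satisfies
$$\det A_f=\lambda\,(a_1\cdots a_9)^3\,N(p_1,\dots,p_9)^2.$$
\end{theorem}
\begin{proof}
Fix a smooth cubic $\Gamma$ and points $z_1,\dots,z_8\in\Gamma$ such that $h,z_1,\dots,z_8$ are linearly independent over $\Z$ in $\Pic(\Gamma)$. This is possible, since at each step only countably many points must be avoided. By Proposition \ref{key}, the form $D(z_1,\dots,z_8,x)$ has finitely many zeros on $\Gamma$. In particular $D\neq0$.

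Let $P$ be an irreducible factor of $D$, of degree $d>0$ in one of the points. We show that $d\geq6$ and that $P$ divides $N$. By skew-symmetry we may assume that the point is $p_9$. Write the divisor cut on $\Gamma$ by $P(z_1,\dots,z_8,x)$ as
$$m_1z_1+\dots+m_8z_8+q_1+\dots+q_k,$$
where the $q_j$, not necessarily distinct, are different from the $z_i$. This divisor has class $dh$. By Proposition \ref{key}, each class $\eta_j=z_1+\dots+z_8+q_j-3h$ has order exactly $2$. Eliminating the $q_j$, we get
$$(d-3k)\,h+\sum_{i=1}^8(k-m_i)\,z_i=\eta_1+\dots+\eta_k.$$
The right hand side is torsion, so all the coefficients on the left vanish. Thus
$$d=3k,\qquad \eta_1+\dots+\eta_k=0.$$
The first equality excludes $k=0$ and the second excludes $k=1$. Hence $d\geq6$.

Let $U\subset(\Pj^2)^9$ be the open set where the points are distinct and $C(p;\cdot)$ defines a smooth cubic. By Proposition \ref{key}, the irreducible hypersurface $P=0$ meets $U$, at $(z_1,\dots,z_8,q_1)$, and $N$ vanishes on its whole intersection with $U$. Hence $P$ divides $N$.

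Since $2d>9$, the square of $P$ does not divide $D$. So $D$ is a product of distinct irreducible factors of $N$, and it divides $N$. The two polynomials are nonzero and have the same degree, so they are proportional. The formula for $\det A_f$ follows from Lemma \ref{gram}.
\end{proof}

Taking $a_1=\dots=a_9=1$ gives \eqref{main}. The next statement collects two facts which precede the theorem in \cite{CO}, where the second is checked by computer.

\begin{corollary}
\begin{enumerate}
\item The polynomial $N$ is irreducible.
\item If the distinct points $p_1,\dots,p_9$ are the complete intersection of two cubics, then $N(p)\neq0$. Thus, for $f=\sum a_ip_i^6$, one has $\det A_f=0$ if and only if some $a_i$ is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By the bound $d\geq6$, each point occurs in only one irreducible factor of $N$. For $i\neq j$, some factor vanishes on the irreducible locus $p_i=p_j$, by skew-symmetry, and it must involve both $p_i$ and $p_j$. So there is a single factor.

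(2) The two cubics meet transversally, so by Bertini's theorem their pencil has a smooth member. On it $\eta(p)=0$, and Proposition \ref{key} gives $D(p)\neq0$.
\end{proof}

The same use of a Gram matrix, now for the catalecticant form $(F,F')\mapsto\langle f,FF'\rangle$ on cubics, yields the identifiability result \cite[Proposition 3.10]{CO}, proved there with Hilbert functions and liaison. This way of writing a catalecticant is classical, see \cite{IK}.

\begin{proposition}
Let $f$ be a sextic of Waring rank $9$ whose catalecticant form on cubics has rank $8$. Assume that the pencil of cubics in its kernel has a finite base locus $Y$. Then $Y$ is the only decomposition of $f$ of length $9$.
\end{proposition}
\begin{proof}
Let $f=\sum_{i=1}^9a_ip_i^6$. As $f$ has rank $9$, the points are distinct and no $a_i$ is zero. The catalecticant form is $\sum a_iF(p_i)F'(p_i)$, the pull-back of a nondegenerate form on $\C^9$ by the evaluation $e:H^0(\Oc(3))\to\C^9$. If $e$ were surjective, the pull-back would have rank $9$. So $\dim\ker e\geq2$. But $\ker e$ lies in the $2$-dimensional kernel of the catalecticant, hence coincides with it. The nine points therefore belong to $Y$, which has at most nine points by B\'ezout's theorem.
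\end{proof}

\end{document}
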